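\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\rH{{\mathrm H}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Principal divisors and unirationality]{Principal divisors and equivariant unirationality of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, valid in every characteristic, of the Kresch--Tschinkel criterion for equivariant unirationality of toric varieties. Both sides of the criterion say that an equivariant pullback makes all divisors principal without creating nonconstant units.
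\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}
Let $G$ be a finite group, acting regularly on a smooth projective toric variety $X$ over an algebraically closed field $k$ and preserving the open torus $T$. The action may have a kernel and may involve translations of $T$. One says that $X$ is $G$-unirational when the projectivization of some representation of $G$ admits a dominant equivariant rational map to $X$. In characteristic zero, Kresch and Tschinkel \cite[Thm.\ 6.1]{KT} proved that
\begin{equation}
\label{eqn.criterion}
X\text{ is $G$-unirational}\quad\Longleftrightarrow\quad \partial(1_{\Pic(X)})=0,
\end{equation}
where $\partial(1_{\Pic(X)})\in \rH^2(G,\Pic(X)^\vee\otimes k^\times)$ is the obstruction to lifting the action to a universal torsor.

They deduce necessity from the birational invariance of the vanishing condition, which they obtain by equivariant weak factorization \cite[Prop.\ 5.1]{KT}. For sufficiency they encode the action by a class in $\rH^1(G,T(k))$ and show that a connecting homomorphism takes this class to $-\partial(1_{\Pic(X)})$ \cite[Prop.\ 5.4 and Appendix]{KT}. The homological description of the obstruction is developed further in \cite{STZ}.

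The closest earlier work, and the shortest previous route to \eqref{eqn.criterion} known to us, is due to Duncan \cite[Thm.\ 3.2]{Duncan}. He treats faithful actions on smooth complete complex toric varieties, without assuming that $T$ is stable. Such an action is versal exactly when the group of its lifts to the universal torsor, an extension of $G$ by a torus, splits. In one direction he uses Cox's quotient presentation of $X$ and description of its automorphisms \cite{Cox} to get a dominant map from a representation; see also \cite[\S 4.2]{HT}. In the other, he pulls the torsor back to an open subset of a representation and splits the extension by letting it act on sections. To reach \eqref{eqn.criterion} one then compares the extension with $\partial(1_{\Pic(X)})$ and allows for a kernel.

In this note, we show that each side of \eqref{eqn.criterion} is equivalent to
\begin{itemize}
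\item {\bf Condition (P)}: there is a dominant equivariant morphism $f\colon Y\to X$ from a smooth $G$-variety, such that
\[
k[Y]^\times=k^\times\qquad\text{and}\qquad f^*\Pic(X)=0.
\]
\end{itemize}
Under this condition every divisor on $X$ acquires an equation on $Y$, unique up to a scalar. The main point is that this uniqueness alone yields a linear action and an equivariant parametrization of $T$. We never have to determine $Y$, so the fan, the Cox ring, and the automorphism group of $X$ play no role. Nor do we have to compute $\partial$: exactness and functoriality of the sequence that defines it are enough. No group extension is constructed, and there is no appeal to resolution of singularities or weak factorization. In particular, we obtain \eqref{eqn.criterion} in every characteristic.

Several ingredients are borrowed. The use of the domain of definition of a rational map, with its constant units and trivial Picard group, is from Duncan's proof. Functoriality of $\partial$ is used in \cite[Prop.\ 5.1]{KT}; cf.\ \cite[Lemma 3.1]{STZ}. The two properties of universal torsors that we need, and reprove, go back to \cite[\S 2.1]{CTS}. Describing a map to a toric variety by equations of the pulled-back boundary divisors is an idea of Cox \cite{Cox-functor}, and the parametrization that we arrive at is the monomial one that appears in \cite{Duncan} and \cite{KT}.

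In Section \ref{sec.coho} we fix conventions and define the obstruction. Condition \textbf{(P)} is discussed in Section \ref{sec.P}, for varieties that need not be toric. The criterion is stated and proved in Section \ref{sec.toric}.

\section{Group actions and torsors}
\label{sec.coho}
The field $k$ is algebraically closed, of arbitrary characteristic, and varieties are irreducible. The finite group $G$ acts on varieties from the right. By pullback it acts from the left on functions and divisors, and $\dv(g\varphi)=g\dv(\varphi)$.

A nonzero representation $V$ of $G$ rationally dominates $\bP(V)$, and any representation $V$ is a $G$-stable open subset of $\bP(V\oplus k)$. Hence a $G$-variety $X$ is $G$-unirational if and only if there is a dominant equivariant rational map $V\dashrightarrow X$, for some $V$.

From now on, $X$ is a smooth projective $G$-variety with $\Pic(X)$ free of finite rank; this holds when $X$ is toric \cite[\S 3.4]{Fulton}. Let $S$ be the N\'eron--Severi torus, whose character lattice is the $G$-module $\Pic(X)$. For a $G$-variety $Y$ we have
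\[
\rH^0(Y,S)=\Pic(X)^\vee\otimes k[Y]^\times,\qquad
\rH^1(Y,S)=\Hom(\Pic(X),\Pic(Y)).
\]
The second identification takes an $S$-torsor to its \emph{type}: the map that assigns to a character of $S$ the class of the associated line bundle. The Leray spectral sequence of $[Y/G]\to BG$ provides an exact sequence
\begin{equation}
\label{eqn.leray}
\rH^1_G(Y,S)\to \Hom_G(\Pic(X),\Pic(Y))\stackrel{\partial_Y}{\longrightarrow}\rH^2(G,\Pic(X)^\vee\otimes k[Y]^\times),
\end{equation}
contravariant in $Y$. Its first term classifies $G$-equivariant $S$-torsors on $Y$, and its first map is the type; see \cite[\S 3.4]{HT}. We write $\partial=\partial_X$. This defines the class in \eqref{eqn.criterion}. A torsor on $X$ of type $1_{\Pic(X)}$ is called \emph{universal}.

\section{Making divisors principal}
\label{sec.P}
There are two sources of morphisms as in Condition \textbf{(P)}: representations and universal torsors.

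\begin{prop}
\label{prop.UP}
If $X$ is $G$-unirational, then Condition \textbf{\textup{(P)}} holds.
\end{prop}

\begin{proof}
Let $Y\subseteq V$ be the largest open subset on which a dominant equivariant rational map $V\dashrightarrow X$ is defined. It is $G$-stable, and $\Pic(Y)=0$. Since $V$ is smooth and $X$ is projective, $V\setminus Y$ has codimension at least $2$. So $k[Y]^\times=k[V]^\times=k^\times$.
\end{proof}

\begin{prop}
\label{prop.Pdel}
Condition \textbf{\textup{(P)}} holds if and only if $\partial(1_{\Pic(X)})=0$.
\end{prop}

\begin{proof}
Let $f\colon Y\to X$ be as in \textbf{(P)}. Since $k[Y]^\times=k^\times$, functoriality of \eqref{eqn.leray} gives a commutative square
\[
\xymatrix@R=18pt{
\End_G(\Pic(X))\ar[r]^(0.42){\partial}\ar[d] & \rH^2(G,\Pic(X)^\vee\otimes k^\times)\ar@{=}[d]\\
\Hom_G(\Pic(X),\Pic(Y))\ar[r]^{\partial_Y} & \rH^2(G,\Pic(X)^\vee\otimes k^\times)
}
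\]
The left-hand map sends $1_{\Pic(X)}$ to $f^*=0$. Hence $\partial(1_{\Pic(X)})=0$.

Conversely, if this class vanishes, then exactness of \eqref{eqn.leray} gives an equivariant universal torsor $f\colon Y\to X$. Here $Y$ is a smooth $G$-variety and $f$ is surjective. Every line bundle on $X$ is associated with this torsor through a character of $S$, so it becomes trivial on $Y$. Now let $u\in k[Y]^\times$. The generic fiber of $f$ is isomorphic to the split torus $S_{k(X)}$, on which $u$ is a $k(X)^\times$-multiple of a character $\lambda\in\Pic(X)$. Thus $u(ys)=\lambda(s)u(y)$ for $y\in Y$ and $s\in S$, and $u$ trivializes the line bundle associated with $\lambda$. That bundle has class $\lambda$, so $\lambda=0$. Therefore $u$ descends to $X$ and is constant.
\end{proof}

\section{Monomial parametrizations of toric varieties}
\label{sec.toric}
We now suppose that $X$ is toric. Recall that the characters of the torus $T$ form a $k$-basis of $k[T]$, and that every unit of $k[T]$ is a scalar multiple of a character.

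\begin{theo}
\label{thm.main}
Let a finite group $G$ act regularly on a smooth projective toric variety $X$ over an algebraically closed field, preserving the open torus $T$. Then $X$ is $G$-unirational precisely when $\partial(1_{\Pic(X)})=0$.
\end{theo}

\begin{proof}
By Propositions \ref{prop.UP} and \ref{prop.Pdel}, it remains to show that \textbf{(P)} implies $G$-unirationality. Let $f\colon Y\to X$ be as in \textbf{(P)}. Let $D_1,\dots,D_n$ be the prime divisors in $X\setminus T$, write $gD_i=D_{g(i)}$, and choose $x_i\in k(Y)^\times$ with $\dv(x_i)=f^*D_i$. A nonzero rational function on $Y$ is determined by its divisor up to a scalar. So, for $g\in G$ and $u\in k[T]^\times$, there are unique $c_{g,i}$, $c_u\in k^\times$ with
\[
gx_i=c_{g,i}\,x_{g(i)},\qquad f^*u=c_u\prod_{i=1}^n x_i^{\ord_{D_i}(u)}.
\]
We repeat these formulas with indeterminates $z_i$ in place of the $x_i$:
\[
gz_i:=c_{g,i}\,z_{g(i)},\qquad \mu(u):=c_u\prod_{i=1}^n z_i^{\ord_{D_i}(u)}.
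\]
This defines a $k$-algebra automorphism of $R=k[z_1^{\pm1},\dots,z_n^{\pm1}]$ for each $g\in G$, and a map $\mu\colon k[T]^\times\to R$ that is the identity on $k^\times$. The substitution $R\to k(Y)$, $z_i\mapsto x_i$, commutes with each $g$ and sends $\mu(u)$ to $f^*u$.

We claim that for $g$, $h\in G$ and $u$, $v\in k[T]^\times$,
\begin{equation}
\label{eqn.three}
g(hz_i)=(gh)z_i,\qquad \mu(uv)=\mu(u)\mu(v),\qquad \mu(gu)=g\mu(u).
\end{equation}
In each case the two sides are scalar multiples of the same Laurent monomial, whose exponents are the coefficients of $ghD_i$, $\dv(uv)$, and $\dv(gu)$, respectively. They also agree after the substitution, where they become $ghx_i$, $f^*(uv)$, and $f^*(gu)$. Since the $x_i$ are nonzero, the scalars are equal. This proves \eqref{eqn.three}.

The first identity says that $G$ acts linearly on $\bA^n=\Spec(k[z_1,\dots,z_n])$. By the second, $\mu$ extends to a $k$-algebra homomorphism $k[T]\to R$, and by the third, this homomorphism is equivariant. Distinct characters of $T$ have distinct divisors on the projective variety $X$, so their images in $R$ are linearly independent. Thus $k[T]\to R$ is injective, and it defines a dominant equivariant rational map $\bA^n\dashrightarrow X$.
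\end{proof}

\begin{exam}
\label{exa.P1}
Suppose that $\mathrm{char}(k)\ne 2$, and let generators $a$, $b$ of $G$ act on $\bP^1$ by $t\mapsto -t$ and $t\mapsto 1/t$. If \textbf{(P)} holds, we may scale the equations of $0$ and $\infty$ so that $f^*t=x_1/x_2$. Then, for some $c$, $c'\in k^\times$,
\[
a\colon (x_1,x_2)\mapsto (-cx_1,cx_2),\qquad
b\colon (x_1,x_2)\mapsto (c'x_2,c'x_1).
\]
These maps anticommute, so \textbf{(P)} fails for $G=C_2^2$. With $c=c'=1$ they generate a dihedral group of order $8$, for which \textbf{(P)} holds with $Y=\bA^2\setminus\{0\}$. We recover the familiar fact that $G$-unirationality is not determined by the image of $G$ in the automorphism group; cf.\ \cite[\S 2]{KT}.
\end{exam}

\begin{rema}
\label{rem.birational}
The stable birational invariance in \cite[Prop.\ 5.1]{KT} was not needed above, but it too follows from Proposition \ref{prop.Pdel}, without weak factorization. Let $X'\dashrightarrow X$ be a dominant equivariant rational map between varieties as in Section \ref{sec.coho}, with domain of definition $U$. Suppose that $X'$ has an equivariant universal torsor $Y'$, and let $Y\subseteq Y'$ be the preimage of $U$. Its complement has codimension at least $2$, and $\Pic(X')\to\Pic(U)$ is surjective, so $Y\to X$ satisfies \textbf{(P)}. This covers birational maps and the projection $X\times\bP^m\to X$. Finally, if $Y\to X$ satisfies \textbf{(P)}, then so does $Y\times(\bA^{m+1}\setminus\{0\})\to X\times\bP^m$, for $m\ge 1$ and trivial action on the second factors.
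\end{rema}

\begin{thebibliography}{9}

\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc.
\newblock La descente sur les vari\'et\'es rationnelles, II.
\newblock {\em Duke Math. J.}, 54:375--492, 1987.

\bibitem{Cox-functor}
D.~A. Cox.
\newblock The functor of a smooth toric variety.
\newblock {\em Tohoku Math. J. (2)}, 47:251--262, 1995.

\bibitem{Cox}
D.~A. Cox.
\newblock The homogeneous coordinate ring of a toric variety.
\newblock {\em J. Algebraic Geom.}, 4:17--50, 1995.

\bibitem{Duncan}
A.~Duncan.
\newblock Finite groups of essential dimension 2.
\newblock {\em Comment. Math. Helv.}, 88:555--585, 2013.
\newblock Numbering as in arXiv:0912.1644.

\bibitem{Fulton}
W.~Fulton.
\newblock {\em Introduction to toric varieties}, volume 131 of {\em Annals of Mathematics Studies}.
\newblock Princeton University Press, 1993.

\bibitem{HT}
B.~Hassett and Yu. Tschinkel.
\newblock Torsors and stable equivariant birational geometry.
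\newblock {\em Nagoya Math. J.}, 250:275--297, 2023.

\bibitem{KT}
A.~Kresch and Yu. Tschinkel.
\newblock Equivariant unirationality of toric varieties, 2025.
\newblock arXiv:2506.07152. Numbering as in the version dated June 6, 2025.

\bibitem{STZ}
F.~Scavia, Yu. Tschinkel, and Zh. Zhang.
\newblock Birational invariance of higher Amitsur groups, 2026.
\newblock arXiv:2605.02763.

\end{thebibliography}

\end{document}
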